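\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Uniform limit theorems for free convolution powers]
{Uniform limit theorems for free convolution powers in several variables}
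\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60E07, 60F05.}

\begin{abstract}
We prove the free analogue of Kolmogorov's uniform limit theorem, for any number of noncommuting variables and with the optimal rate. Let $\mu$ be an arbitrary tracial distribution of a bounded $d$-tuple, let $t\ge 100d$, and let $Y$ have distribution $\mu^{\boxplus t}$. We find $h\in W^*(Y)$ with $\|h-1\|\le 25\sqrt d/t$ such that the distribution of $Y$ in the state $\tau(h\,\cdot)$ is freely infinitely divisible. In particular, the convolution powers of every probability measure on $\bR$ are within $O(1/t)$ of an infinitely divisible measure in total variation, with an absolute constant. The corresponding classical statement is false.

We also show that a sum of $n$ free copies of any $d$-tuple, with no moment assumption, is within $100d/n$ of a tracial infinitely divisible distribution, uniformly over the distribution functions of all linear matrix pencils. The same method gives the multivariate free Berry--Esseen theorem with the optimal rate $n^{-1/2}$, in Kolmogorov distance, for every selfadjoint polynomial.
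\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convolution powers and infinite divisibility}

Kolmogorov \cite{K1956} discovered that a sum of many independent identically distributed random variables is always close to being infinitely divisible:
\begin{equation}\label{eqn:1.1}
\sup_{\mu}\ \inf_{\nu}\ d_K(\mu^{*n},\nu)\longrightarrow 0 .
\end{equation}
Here $\mu$ runs over all probability measures on $\bR$, $\nu$ runs over the infinitely divisible ones, and $d_K$ is the uniform distance between distribution functions. The exact order of (\ref{eqn:1.1}) is $n^{-2/3}$, as Arak proved twenty-five years later (see \cite{AZ1988}). With total variation in place of $d_K$, the statement fails \cite{Z1991}.

In free probability the convolution power $\mu^{\boxplus t}$ exists for every real $t\ge1$, also when $\mu$ is the joint distribution of several noncommuting variables \cite{NS2006}. Anshelevich, Belinschi, Fevrier and Nica \cite{ABFN} extended these powers to operator-valued distributions. They proved analytic subordination for them, and tied them to Boolean powers through a semigroup which moves distributions towards infinite divisibility. We ask how close to infinite divisibility $\mu^{\boxplus t}$ actually is, in the worst case over $\mu$.

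For one variable, this free version of Kolmogorov's problem was studied by Chistyakov and G\"otze \cite{CG2013}. Their estimate depends on $\mu$, and is of order $n^{-1/2}$ when $\mu$ has finite variance. To our knowledge no bound uniform in $\mu$ was known, even for one variable. We show that the exact order is $1/t$, for any fixed number of variables.

\subsection{Relations with Boolean probability}

Let $\mu$ be the joint distribution of a bounded selfadjoint $d$-tuple $X$ in a tracial von Neumann algebra, and let $\mu_c$ be the distribution of $X-c$, for $c\in\bR^d$. Let $\bB$ be the Boolean Bercovici--Pata bijection \cite{BP1999,BN2008}, whose values are $\boxplus$-infinitely divisible. Our main result, Theorem \ref{thm:5.1}, says that for $t\ge100d$ one can choose $c$ so that the translate $\nu$ of $\bB(\mu_c^{\uplus(t-1)})$ by $tc$ satisfies
\begin{equation}\label{eqn:1.2}
\Bigl(1-\frac{25\sqrt d}{t}\Bigr)\,\mu^{\boxplus t}\ \le\ \nu\ \le\
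\Bigl(1+\frac{25\sqrt d}{t}\Bigr)\,\mu^{\boxplus t}.
\end{equation}
These are inequalities between positive functionals on $\bC\langle x_1,\dots,x_d\rangle$. So every selfadjoint polynomial, whatever its degree, has mutually absolutely continuous distributions under $\mu^{\boxplus t}$ and under $\nu$, with a density uniformly close to $1$. For $d=1$, the inequalities (\ref{eqn:1.2}) hold for all probability measures on $\bR$ (Corollary \ref{cor:5.3}).

In one variable it is known that the subordination function of $\mu^{\boxplus t}$ comes from an infinitely divisible measure. This fact goes back to the work of Belinschi and Bercovici \cite{BB2004}. It is used in \cite{CG2013}, and in the superconvergence theorem of Bercovici, Wang and Zhong \cite{BWZ2018}, where one is given a convergent sequence of convolution powers. In (\ref{eqn:1.2}) there is no limit distribution, and nothing depends on the norm, the moments or the degeneracy of $X$.

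\subsection{Relations to compound Poisson and semicircular distributions}

For $d\ge2$ the distribution $\nu$ in (\ref{eqn:1.2}) is usually not a trace. To obtain tracial approximations we use a noncommutative Kolmogorov distance $\varrho$. It compares the normalized number of negative eigenvalues of $L_0\otimes1+\sum_i L_i\otimes X_i$, uniformly over Hermitian matrices $L_0,\dots,L_d$ of all sizes (Definition \ref{def:2.2}). It controls $d_K$ for every selfadjoint polynomial.

Let $Y_n$ be the sum of $n$ free copies of a $d$-tuple $X$, possibly unbounded. Corollary \ref{cor:6.3} provides a translated compound free Poisson tuple $Z$ such that
\begin{equation}\label{eqn:1.3}
\varrho(Y_n,Z)\le \frac{100\,d}{n}.
\end{equation}
The order $1/n$ is optimal, and the factor $d$ cannot be replaced by $o(d)$.

If $X$ is centered with identity covariance, and $S$ is a standard semicircular $d$-tuple, then Theorem \ref{thm:7.1} gives
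\begin{equation}\label{eqn:1.4}
\varrho\bigl(n^{-1/2}Y_n,\,S\bigr)\le
\frac{1200}{\sqrt n}\ \tau\bigl((X_1^2+\dots+X_d^2)^{3/2}\bigr).
\end{equation}
Hence every selfadjoint polynomial in $n^{-1/2}Y_n$ converges at the rate $n^{-1/2}$ in Kolmogorov distance. For one variable this rate is due to Chistyakov and G\"otze \cite{CG2008}, and it is optimal. Several variables were treated by Mai and Speicher \cite{MS2013} and by Banna and Mai \cite{BM2023}. The latter paper also allows summands that are not identically distributed, which we do not consider. Its rates in $d_K$ pass through the H\"older continuity of the limit, and have exponents smaller than $1/2$ which deteriorate with the degree of the polynomial. The proof of (\ref{eqn:1.4}) uses no regularity of the limit.

All three results start from the matrix-valued subordination theorem of \cite{ABFN}. It forces a suitably normalized resolvent of $X$ to have variance at most $1/(t-1)$, on the whole matrix upper half-plane. The main new step, Lemma \ref{lemma:4.1}, produces a single point $c\in\bR^d$ at which every pencil with such a resolvent is within $O(\sqrt d/t)$ of the identity.

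\subsection{Organization of the paper}

Section 2 collects background and defines $\varrho$. Section 3 introduces the normalized resolvent, and Section 4 constructs the point $c$. The inequalities (\ref{eqn:1.2}), (\ref{eqn:1.3}) and (\ref{eqn:1.4}) are proved in Sections 5, 6 and 7. Section 8 contains the examples which show optimality.

\section{Preliminaries}

\subsection{Distributions of tuples}

We write $\cD(d)$ for the set of joint distributions $\mu:\bC\langle x_1,\dots,x_d\rangle\to\bC$ of selfadjoint $d$-tuples in $C^*$-probability spaces. A tracial $\mu$ will always be realized in a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. The distribution of the zero tuple is $\delta_0$.

For $t\ge1$, multiplying the free cumulants of $\mu$ by $t$ gives $\mu^{\boxplus t}\in\cD(d)$, which is tracial if $\mu$ is \cite[Lecture 14]{NS2006}. The distribution $\mu$ is \emph{infinitely divisible} if this operation stays in $\cD(d)$ for all $t>0$. Translations preserve this property. We use two families of infinitely divisible distributions, indexed by $s>0$ and $\mu\in\cD(d)$.

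$1^o$ The free cumulants of $\bB(\mu^{\uplus s})$ are $s$ times the Boolean cumulants of $\mu$ \cite{BN2008}.

$2^o$ The free cumulants of the \emph{compound free Poisson distribution} $\pi_{s,\mu}$ are $s$ times the moments of $\mu$. It is tracial if $\mu$ is, and \cite[Lecture 13]{NS2006}
\begin{equation}\label{eqn:2.1}
\pi_{s,\mu}=\lim_{N\to\infty}\Bigl(\frac sN\,\mu+\Bigl(1-\frac sN\Bigr)\delta_0\Bigr)^{\boxplus N}
\quad\text{in moments.}
\end{equation}

\subsection{Matrix-valued transforms}

Fix $k\ge1$ and Hermitian matrices $A_1,\dots,A_d\in M_k=M_k(\bC)$. For a tuple $X$ with distribution $\mu$, put $\widehat X=\sum_iA_i\otimes X_i$. Let $E$ be the entrywise expectation onto $M_k$, and let $\bH$ be the set of $b\in M_k$ with $\Im b>0$. For $b\in\bH$ put
\[
G_\mu(b)=E[(b-\widehat X)^{-1}],\qquad F_\mu(b)=G_\mu(b)^{-1}.
\]
One has $\Im F_\mu(b)\ge\Im b$. The $M_k$-valued free and Boolean cumulants of $\widehat X$ are the scalar cumulants of $X$ contracted against the $A_i$. So convolution powers and $\bB$ commute with the passage from $X$ to $\widehat X$, and we can apply the following result.

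\begin{theorem}[{\cite[Theorem 8.4]{ABFN}}]\label{thm:2.1}
For $\mu\in\cD(d)$ and $t>1$ there is an analytic map $\omega:\bH\to\bH$ such that $F_{\mu^{\boxplus t}}=F_\mu\circ\omega$, and such that $w=\omega(b)$ solves
\begin{equation}\label{eqn:2.2}
t\,w-(t-1)F_\mu(w)=b .
\end{equation}
\end{theorem}

\subsection{Pencils and the distance $\varrho$}

A \emph{pencil} is an expression $L(x)=L_0+\sum_iL_ix_i$ with $L_j\in M_k$, evaluated on tuples by tensor products. It is \emph{Hermitian} if all the $L_j$ are. Every selfadjoint polynomial $p$ has a \emph{linearization} \cite{A2013,BMS2017}, that is, a Hermitian pencil
\[
L=\begin{pmatrix}0&u\\u^*&U\end{pmatrix},\qquad p=-uU^{-1}u^*,
\]
where $u$ is a row and $U$ is invertible as a matrix of polynomials. For a bounded tuple $X$ and $\Im z>0$, the $(1,1)$ entry of $(ze_{11}-L(X))^{-1}$ is $(z-p(X))^{-1}$.

We write $\tr$ for the normalized trace on $M_k$, and $\tau_k=\tr\otimes\tau$.

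\begin{definition}\label{def:2.2}
For a selfadjoint operator $T$ affiliated with $M_k(\cM)$, put $\ind T=\tau_k(1_{(-\infty,0)}(T))$. For $d$-tuples $X,X'$ of selfadjoint operators affiliated with tracial von Neumann algebras, put
\[
\varrho(X,X')=\sup_L\,\bigl|\ind L(X)-\ind L(X')\bigr|,
\]
where $L$ runs over the Hermitian pencils of all sizes.
\end{definition}

For bounded tuples $\varrho$ depends only on the distributions, and we use it for these as well. It is at most $1$, and it does not change when both tuples undergo the same invertible real affine map.

\begin{lemma}\label{lemma:2.3}
$1^o$ If $p$ has a linearization of size $k$, then the distributions of $p(X)$ and $p(X')$ are at Kolmogorov distance at most $2k\,\varrho(X,X')$.

$2^o$ If $e\in\cM$ is a projection and $eX_ie=eX_i'e$ for all $i$, then $\varrho(X,X')\le\tau(1-e)$.

$3^o$ If $|\tau_k\arg(L(X)+iy)-\tau_k\arg(L(X')+iy)|\le\pi\delta$ for all Hermitian pencils $L$ and all $y>0$, then $\varrho(X,X')\le\delta$.
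\end{lemma}

\begin{proof}
The number $\ind T$ is the largest trace of a projection $f$ such that $fTf$ is negative and injective on the range of $f$. Replacing $f$ by $f\wedge(1\otimes e)$ gives $2^o$. The same description shows that $\ind(a^*Ta)=\ind T$ for invertible $a$. For real $x$, the operator $L(X)-xe_{11}$ is congruent to $(p(X)-x)\oplus U(X)$, so
\[
\tau\bigl(1_{(-\infty,x)}(p(X))\bigr)=k\ind(L(X)-xe_{11})-(k-1)\ind U(X).
\]
This gives $1^o$. For $3^o$, apply the hypothesis to $L+s$, and let first $y\downarrow0$, then $s\downarrow0$.
\end{proof}

\section{The normalized resolvent}

\begin{notation}\label{not:3.1}
Fix $\mu\in\cD(d)$, $t>1$, the matrices $A_i$, a point $b\in\bH$, and a solution $w\in\bH$ of (\ref{eqn:2.2}). Put
\[
Q=\Im w,\qquad F=F_\mu(w),\qquad G=F^{-1},\qquad R=(w-\widehat X)^{-1}.
\]
Define an operator $\Theta$ and a pencil $D$, not Hermitian in general, by
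\[
1+\Theta=Q^{1/2}RF\,Q^{-1/2},\qquad
1-D(x)=Q^{1/2}G\Bigl(w-\sum_iA_ix_i\Bigr)Q^{-1/2}.
\]
\end{notation}

Conjugating by the square root of an imaginary part is a familiar device for the matrix Dyson equation \cite{AEK2019}.

\begin{lemma}\label{lemma:3.2}
$1^o$ One has $Q\le\Im F\le\frac{t}{t-1}Q$, and
\begin{equation}\label{eqn:3.1}
\Theta=D(X)+D(X)\Theta,\qquad E[\Theta]=0,\qquad E[\Theta^*\Theta]\le\frac1{t-1}.
\end{equation}

$2^o$ The only solution of (\ref{eqn:2.2}) in $\bH$ is $w=\omega(b)$. It depends smoothly on $t$, and on $s\in(0,1)$ when $\mu=(1-s)\mu'+s\mu''$.

$3^o$ One has $\omega=F_\nu$, where $\nu=\bB(\mu^{\uplus(t-1)})$.
\end{lemma}

\begin{proof}
$1^o$ We know that $\Im F\ge Q$, and (\ref{eqn:2.2}) gives $\Im F=Q+(Q-\Im b)/(t-1)$. The first two identities in (\ref{eqn:3.1}) restate $(1-D(X))(1+\Theta)=1$ and $E[R]=G$. Since $R^*QR=-\Im R$, we have $E[R^*QR]=-\Im G=G^*(\Im F)G$. Therefore
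\begin{equation}\label{eqn:3.2}
E[\Theta^*\Theta]=Q^{-1/2}(\Im F)Q^{-1/2}-1=\frac{1-Q^{-1/2}(\Im b)Q^{-1/2}}{t-1}.
\end{equation}
The norm of this matrix is strictly less than $1/(t-1)$.

$2^o$ Put $1+\Theta'=Q^{-1/2}FR\,Q^{1/2}$. Then $E[\Theta']=0$, and the identity $RQR^*=-\Im R$ shows that $E[\Theta'\Theta'^*]$ also equals (\ref{eqn:3.2}). Let $w_1,w_2$ be two solutions, and put $m=Q_1^{-1/2}(w_1-w_2)Q_2^{-1/2}$. We have $F_1-F_2=F_1E[R_1(w_1-w_2)R_2]F_2$, so (\ref{eqn:2.2}) gives
\[
m=(t-1)\,E[\Theta_1'\,m\,\Theta_2].
\]
By the Cauchy--Schwarz inequality the right-hand side is a strict contraction in $m$. Hence $m=0$. The same calculation with $w_1=w_2$ shows that the derivative of the left-hand side of (\ref{eqn:2.2}) is invertible, and smoothness follows from the implicit function theorem.

$3^o$ We use the $R$- and $B$-transforms of $\widehat X$, as in \cite[Section 8]{ABFN}. When $\Im b$ is large, $b=F_\nu(b)+R_\nu(G_\nu(b))$. Moreover $R_\nu=(t-1)B_\mu$, and $B_\mu(w^{-1})=w-F_\mu(w)$. So $F_\nu(b)$ solves (\ref{eqn:2.2}) for such $b$, and then for all $b\in\bH$ by analytic continuation. Now apply $2^o$.
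\end{proof}

\section{The choice of a center}

The next lemma replaces the truncated mean of classical limit theory. The weight $g$ in its proof is a noncommutative version of the weights in the $M$-estimators of Kent and Tyler \cite{KT1991}. It plays the role of the reweighting which bounds leverage scores in \cite{CLM2015}.

\begin{lemma}\label{lemma:4.1}
Let $X$ be a bounded selfadjoint $d$-tuple in $(\cM,\tau)$, and let $0<5(d+1)\eps<1$. There exist $c\in\bR^d$ and $\lambda\in[1-5(d+1)\eps,\,1]$ with the following property. For every $k$, every pencil $D$ of size $k$ and every $\Theta\in M_k(\cM)$ such that
\[
\Theta=D(X)+D(X)\Theta,\qquad E[\Theta^*\Theta]\le\eps,
\]
one has
\begin{equation}\label{eqn:4.1}
\|D(c)\|\le2\sqrt{\eps/\lambda},\qquad
\bigl\|\lambda D(c)-E[\Theta]\bigr\|\le2\sqrt{5(d+1)}\;\eps .
\end{equation}
\end{lemma}

\begin{proof}
Put $X_0=1$ and $\alpha=5\eps$, and let $\bX$ be the row $(X_0,\dots,X_d)$. For a row or a column $y$ over $\cM$ we write $\|y\|_2^2=\sum_j\tau(y_j^*y_j)$.

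We first construct the weight. Fix $\delta>0$. On positive definite matrices $P\in M_{d+1}$, the function
\[
\alpha\log\det P-\tau\bigl(\log(1+\bX P\bX^*)\bigr)-\delta\Tr P
\]
tends to $-\infty$ as $P$ leaves compact sets. Let $P$ be a maximum point, and put
\[
g=(1+\bX P\bX^*)^{-1},\qquad \Sigma=\bigl[\tau(X_jgX_l)\bigr]_{j,l=0}^d .
\]
Since $\tau$ is a trace, the vanishing of the derivative at $P$ reads
\begin{equation}\label{eqn:4.2}
\Sigma+\delta=\alpha P^{-1}.
\end{equation}
We have $g^{1/2}\bX P\bX^*g^{1/2}=1-g$, and hence
\begin{equation}\label{eqn:4.3}
\|g^{1/2}\bX P^{1/2}\|\le1,\qquad \tau(1-g)=\Tr(P\Sigma)\le\alpha(d+1).
\end{equation}
Put $\lambda_\delta=\tau(g)$ and $c_{\delta,i}=\tau(gX_i)/\tau(g)$. These numbers are real and bounded. Let $(\lambda,c)$ be a limit point of $(\lambda_\delta,c_\delta)$ as $\delta\downarrow0$. It does not depend on $D$ or $\Theta$.

Now let $D$ and $\Theta$ be as in the statement. It suffices to prove (\ref{eqn:4.1}) for $(\lambda_\delta,c_\delta)$, under the assumption $\delta\sum_j\|D_j\|^2\le\eps$. Fix a unit vector $u\in\bC^k$, and consider the row $y=u^*D(X)$. We can write $y=\bX a$, where $a$ is the $(d+1)\times k$ matrix with rows $u^*D_j$. Put $\sigma=\|P^{-1/2}a\|$. By (\ref{eqn:4.3}), $\|g^{1/2}y\|\le\sigma$.

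For every unit vector $v\in\bC^k$, the hypotheses give
\begin{equation}\label{eqn:4.4}
yv=u^*\Theta v-y\,\Theta v,\qquad \|\Theta v\|_2\le\sqrt\eps .
\end{equation}
Hence $\|g^{1/2}yv\|_2\le(1+\sigma)\sqrt\eps$. On the other hand, (\ref{eqn:4.2}) gives
\[
\|g^{1/2}yv\|_2^2=v^*a^*\Sigma av\ge\alpha\|P^{-1/2}av\|^2-\eps .
\]
Maximizing over $v$, we get $5\sigma^2\le(1+\sigma)^2+1$. Thus $\sigma\le1$.

It follows that $\|g^{1/2}yv\|_2\le2\sqrt\eps$. Since $\tau(g\,yv)=\lambda_\delta\,u^*D(c_\delta)v$, the Cauchy--Schwarz inequality gives the first bound in (\ref{eqn:4.1}).

For the second bound, note that $P^{-1/2}a$ is a contraction of rank at most $d+1$. So
\[
\|gy\|_2^2\le\Tr(a^*\Sigma a)\le\alpha\Tr(a^*P^{-1}a)\le\alpha(d+1).
\]
Also $\|1-g\|_2^2\le\alpha(d+1)$, by (\ref{eqn:4.3}). From (\ref{eqn:4.4}) we obtain
\[
u^*\bigl(\lambda_\delta D(c_\delta)-E[\Theta]\bigr)v
=-\tau\bigl((1-g)\,u^*\Theta v\bigr)-\tau(g\,y\,\Theta v).
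\]
Each of the two terms on the right has modulus at most $\sqrt{\alpha(d+1)\eps}$.
\end{proof}

For $t\ge100d$ and a tracial $\mu\in\cD(d)$, we call a point $c$ given by Lemma \ref{lemma:4.1} with $\eps=1/(t-1)$ a \emph{$t$-center} of $\mu$. The origin is then a $t$-center of $\mu_c$, because the class of pencils is invariant under translations.

\begin{proposition}\label{prop:4.2}
Let $\mu\in\cD(d)$ be tracial, let $t\ge100d$, and suppose that $0$ is a $t$-center of $\mu$. For $N\ge t$ put
\[
\mu_N=\frac tN\,\mu+\Bigl(1-\frac tN\Bigr)\delta_0 .
\]
Let $D$ be the pencil which Notation \ref{not:3.1} attaches to $\mu_N$ and the exponent $N$. Then, for all $k$, all $A_i$ and all $b\in\bH$,
\[
\|D(0)\|\le\frac{10\sqrt d}{N}.
\]
\end{proposition}

\begin{proof}
Put $q=t/N$, and realize $\mu_N$ by $X\oplus0$ in $\cM\oplus\bC$, with weights $q$ and $1-q$. Accordingly $\Theta=\Theta_1\oplus\Theta_0$, where $\Theta_0=(1-D(0))^{-1}D(0)$. By (\ref{eqn:3.1}),
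\[
E[\Theta_1^*\Theta_1]\le\frac1{q(N-1)}\le\frac1{t-1},\qquad
E[\Theta_1]=-\frac{1-q}{q}\,\Theta_0 .
\]
So Lemma \ref{lemma:4.1} applies to $D$ and $\Theta_1$. We have $\eps\le1/99$ and $\lambda\ge0.89$. The first bound in (\ref{eqn:4.1}) gives $\|D(0)\|\le1/4$, whence $\|\Theta_0-D(0)\|\le\|D(0)\|/3$. The second bound now gives
\[
\frac{2}{3q}\|D(0)\|\le\Bigl(\lambda+\frac23\cdot\frac{1-q}{q}\Bigr)\|D(0)\|
\le\Bigl\|\lambda D(0)+\frac{1-q}{q}\Theta_0\Bigr\|\le\frac{2\sqrt{10d}}{t-1}.
\]
It remains to observe that $3\sqrt{10}\,t/(t-1)\le10$.
\end{proof}

\section{Approximation through the Bercovici--Pata bijection}

\begin{theorem}\label{thm:5.1}
Let $\mu\in\cD(d)$ be tracial, let $t\ge100d$, and let $c$ be a $t$-center of $\mu$. Let $\nu$ be the translate by $tc$ of $\bB(\mu_c^{\uplus(t-1)})$, which is infinitely divisible. If $Y$ is a tuple in $(\cM,\tau)$ with distribution $\mu^{\boxplus t}$, then there is a positive $h\in W^*(Y)$ such that
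\[
\|h-1\|\le\frac{25\sqrt d}{t}\qquad\text{and}\qquad
\nu(p)=\tau\bigl(h\,p(Y)\bigr)\quad\text{for all polynomials }p.
\]
\end{theorem}

\begin{proof}
After a translation we may assume that $c=0$. Put $\kappa=10\sqrt d/t\le1/10$. Fix the $A_i$ and $b\in\bH$, and use Notation \ref{not:3.1}. By Theorem \ref{thm:2.1} and Lemma \ref{lemma:3.2}, $G=G_{\mu^{\boxplus t}}(b)$ and $w^{-1}=G_\nu(b)$. Thus
\[
-\Im G_{\mu^{\boxplus t}}(b)=G^*(\Im F)G,\qquad -\Im G_\nu(b)=(w^{-1})^*Q\,w^{-1}.
\]
By the definition of $D$,
\[
Q^{1/2}G=(1-D(0))\,Q^{1/2}w^{-1}.
\]
Proposition \ref{prop:4.2}, with $N=t$, gives $\|D(0)\|\le\kappa$. Since also $Q\le\Im F\le\frac t{t-1}Q$, we obtain
\begin{equation}\label{eqn:5.1}
C_-\bigl(-\Im G_\nu(b)\bigr)\le-\Im G_{\mu^{\boxplus t}}(b)\le C_+\bigl(-\Im G_\nu(b)\bigr),
\end{equation}
where $C_-=(1-\kappa)^2$ and $C_+=\frac t{t-1}(1+\kappa)^2$. These constants do not depend on $k$, the $A_i$ or $b$.

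Let $q$ be a polynomial, and let $L$ be a linearization of $q^*q$. For $\Im z>0$ and $y>0$, apply (\ref{eqn:5.1}) with $A_i=L_i$ and $b=ze_{11}-L_0+iy$. Take the $(1,1)$ entry and let $y\downarrow0$. We find that the Poisson integrals of the spectral distributions of $q^*q$ under $\nu$ and under $\mu^{\boxplus t}$ satisfy the same two inequalities. By Stieltjes inversion, so do the spectral distributions themselves. They are supported in $[0,\infty)$, and taking first moments gives
\[
C_-\,\nu(q^*q)\le\tau\bigl(q(Y)^*q(Y)\bigr)\le C_+\,\nu(q^*q).
\]

So the form $(q(Y),r(Y))\mapsto\nu(r^*q)$ is well defined and bounded on $L^2(W^*(Y))$. It is represented by an operator lying between $C_+^{-1}$ and $C_-^{-1}$, which commutes with left multiplication by each $Y_i$. This operator is right multiplication by an element $h\in W^*(Y)$, and then $\nu(p)=\tau(h\,p(Y))$. Finally, $C_-^{-1}\le1+\frac52\kappa$ and $C_+^{-1}\ge1-\frac1t-2\kappa\ge1-\frac52\kappa$.
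\end{proof}

\begin{remark}\label{rem:5.2}
$1^o$ The state $\tau(h\,\cdot)$ is faithful and normal. So a selfadjoint polynomial has exactly the same support, the same set of atoms and the same null sets under $\mu^{\boxplus t}$ as under the infinitely divisible distribution $\nu$.

$2^o$ If $W^*(Y)$ is a factor, then $\tau$ is its only normal tracial state. In this case an approximation as in Theorem \ref{thm:5.1} cannot be tracial, unless $\mu^{\boxplus t}$ is itself infinitely divisible.
\end{remark}

\begin{corollary}\label{cor:5.3}
For every Borel probability measure $\mu$ on $\bR$ and every $t\ge100$, there is a $\boxplus$-infinitely divisible probability measure $\nu$ such that
\[
\Bigl(1-\frac{25}t\Bigr)\mu^{\boxplus t}\le\nu\le\Bigl(1+\frac{25}t\Bigr)\mu^{\boxplus t}.
\]
\end{corollary}

\begin{proof}
Let $\mu_m\to\mu$ weakly, with $\mu_m$ compactly supported, and let $\nu_m$ be given by Theorem \ref{thm:5.1}. Convolution powers are weakly continuous, and the infinitely divisible measures form a weakly closed set (see \cite{BV1993,BP1999}). The $\nu_m$ are tight, since $\nu_m\le2\mu_m^{\boxplus t}$. Any weak limit point has the required properties.
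\end{proof}

\section{Logarithmic potentials and compound Poisson approximation}

For a tracial $\mu\in\cD(d)$ and $b\in\bH$, put
\[
\ell_\mu(b)=\tau_k\log(b-\widehat X),
\]
with the principal branch of the logarithm. This expression is linear in $\mu$, and we extend it to linear combinations of distributions. For $b=L_0+iy$ and $A_i=-L_i$, its imaginary part is the quantity in Lemma \ref{lemma:2.3}.$3^o$, and is continuous under convergence in moments within $\cD(d)$.

Formula (\ref{eqn:6.1}) below is of the same Bethe type as the formula of \cite{BBGSS} for periodic Jacobi matrices on trees.

\begin{lemma}\label{lemma:6.1}
Let $\mu\in\cD(d)$ be tracial, and use Notation \ref{not:3.1}.

$1^o$ One has
\begin{equation}\label{eqn:6.1}
\ell_{\mu^{\boxplus t}}(b)=t\,\ell_\mu(w)-(t-1)\tr\log F .
\end{equation}

$2^o$ Suppose that $t$ depends smoothly on a parameter, and that $\mu$ is a convex combination of two fixed tracial distributions, with weights depending smoothly on that parameter. Denote derivatives by dots, and put $\xi=(t\mu)^{\displaystyle\cdot}$. Then
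\begin{equation}\label{eqn:6.2}
\bigl(\ell_{\mu^{\boxplus t}}(b)\bigr)^{\displaystyle\cdot}
=\ell_\xi(w)-\dot t\,\tr\log F+\dot t\,\tr D(0).
\end{equation}

$3^o$ Let $X'$ be any bounded tuple in a tracial von Neumann algebra, with distribution $\mu'$. Then the spectrum of $D(X')$ avoids $[1,\infty)$, and
\begin{equation}\label{eqn:6.3}
\ell_{\mu'}(w)-\tr\log F=\tau_k\log\bigl(1-D(X')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use that the differential of $\tau_k\log a$ is $\tau_k(a^{-1}da)$.

$1^o$ As a function of $b$, the right-hand side has differential
\[
\tr\bigl(G\,(t\,dw-(t-1)\,dF)\bigr)=\tr(G\,db),
\]
and so does the left-hand side. For $b=iy$ with $y\to\infty$ we have $w=b+O(1)$ and $F=b+O(1)$, so both sides are $\log(iy)+o(1)$.

$2^o$ By Lemma \ref{lemma:3.2}.$2^o$ we may differentiate (\ref{eqn:6.1}). The result is
\[
\ell_\xi(w)-\dot t\,\tr\log F+\tr\bigl(G\,(t\dot w-(t-1)\dot F)\bigr).
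\]
By (\ref{eqn:2.2}), $t\dot w-(t-1)\dot F=\dot t\,(F-w)$. Finally $\tr(1-Gw)=\tr D(0)$.

$3^o$ For $0\le s\le1$, the operator $a_s=(1-s)F+s(w-\widehat{X'})$ has strictly positive imaginary part, and $Q^{1/2}Ga_sQ^{-1/2}=1-sD(X')$. So the latter is invertible. Both $\tau_k\log a_s$ and $\tau_k\log(1-sD(X'))$ have derivative $-\tau_k\bigl((1-sD(X'))^{-1}D(X')\bigr)$. Integrate over $[0,1]$.
\end{proof}

\begin{theorem}\label{thm:6.2}
Let $\mu\in\cD(d)$ be tracial, let $t\ge100d$, and let $c$ be a $t$-center of $\mu$. Let $\pi$ be the translate by $tc$ of the compound free Poisson distribution $\pi_{t,\mu_c}$. Then
\[
\varrho(\mu^{\boxplus t},\pi)\le\frac{32\,d}{t}.
\]
\end{theorem}

\begin{proof}
Assume that $c=0$, and let $\mu_N$ be as in Proposition \ref{prop:4.2}. The distributions $\mu_N^{\boxplus N}$, for $t\le N<\infty$, join $\mu^{\boxplus t}$ to $\pi$, by (\ref{eqn:2.1}). The derivative of $N\mu_N$ with respect to $N$ is $\delta_0$. So (\ref{eqn:6.2}) and (\ref{eqn:6.3}) give
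\[
\frac{d}{dN}\,\ell_{\mu_N^{\boxplus N}}(b)=\tr\bigl(\log(1-D(0))+D(0)\bigr).
\]
By Proposition \ref{prop:4.2}, the right-hand side has modulus at most $\|D(0)\|^2\le100d/N^2$. Integrating over $[t,\infty)$, we see that the imaginary parts of $\ell_{\mu^{\boxplus t}}(L_0+iy)$ and $\ell_\pi(L_0+iy)$ differ by at most $100d/t$. Lemma \ref{lemma:2.3}.$3^o$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:6.3}
Let $X$ be any $d$-tuple of selfadjoint operators affiliated with $(\cM,\tau)$, and let $Y_n$ be the sum of $n$ free copies of $X$. There is a bounded tuple $Z$, whose distribution is a translate of a tracial compound free Poisson distribution, such that $\varrho(Y_n,Z)\le100d/n$.
\end{corollary}

\begin{proof}
We may assume that $n\ge100d$. Put $e=\bigwedge_i1_{[-m,m]}(X_i)$, with $m$ so large that $\tau(1-e)\le n^{-2}$. Let $Y_n'$ be the sum of the corresponding $n$ copies of the bounded tuple $eXe$. Then $Y_n$ and $Y_n'$ have the same compression by the meet of the $n$ copies of $e$. So $\varrho(Y_n,Y_n')\le1/n$, by Lemma \ref{lemma:2.3}.$2^o$. Now apply Theorem \ref{thm:6.2} to $eXe$.
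\end{proof}

\section{The multivariate Berry--Esseen theorem}

We use the Brown measure $m_T$ of a bounded operator $T$ in a tracial von Neumann algebra \cite{B1986}. It is a probability measure on the spectrum of $T$, with two properties. First, $\tau(f(T))=\int f\,dm_T$ for $f$ holomorphic near the spectrum. Second, $\int|\zeta|^3\,dm_T(\zeta)\le\|T\|_3^3$.

\begin{theorem}\label{thm:7.1}
Let $X_1,\dots,X_d\in L^3(\cM,\tau)$ be selfadjoint, with $\tau(X_i)=0$ and $\tau(X_iX_j)=\delta_{ij}$. Put $\beta=\tau\bigl((\sum_iX_i^2)^{3/2}\bigr)$. Let $Y_n$ be the sum of $n$ free copies of $X$, and let $S$ be a standard semicircular $d$-tuple. Then
\[
\varrho(n^{-1/2}Y_n,\,S)\le\frac{1200\,\beta}{\sqrt n}.
\]
Consequently, if a selfadjoint polynomial $p$ has a linearization of size $k$, then the distributions of $p(n^{-1/2}Y_n)$ and $p(S)$ are at Kolmogorov distance at most $2400\,k\beta/\sqrt n$.
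\end{theorem}

\begin{proof}
We may assume that $\sqrt n>200\beta$. Suppose first that $X$ is bounded. Let $\mu$ and $\gamma$ be the distributions of $X$ and $S$. For a tuple $V$ put $V_0=1$ and $r(V)=(\sum_{j=0}^dV_j^2)^{1/2}$. Since $\beta\ge d^{3/2}$ and $\|\sum_iS_i^2\|\le4d$, we have
\begin{equation}\label{eqn:7.1}
\tau(r(X)^3)\le3\beta,\qquad \tau(r(S)^3)\le12\beta .
\end{equation}

For $0<s<1$, realize $\mu_s=(1-s)\mu+s\gamma$ by the tuple $V=X\oplus S$. It is again centered, with identity covariance. Let $D$ and $\Theta$ be attached to $\mu_s$ and the exponent $n$ by Notation \ref{not:3.1}, and put $\sigma=\|\sum_{j=0}^dD_j^*D_j\|^{1/2}$. Writing $D(V)$ as the row $(1\otimes V_j)_j$ times the column $(D_j\otimes1)_j$, we see that
\begin{equation}\label{eqn:7.2}
D(V)D(V)^*\le\sigma^2\,\bigl(1\otimes r(V)^2\bigr).
\end{equation}

We claim that $\sigma\le2/\sqrt n$. Let $e$ be the spectral projection of $r(V)$ for $[0,\sqrt n/4]$. By (\ref{eqn:7.2}), $\|eD(V)\|\le\sigma\sqrt n/4$. The positive matrix $[\tau(V_j(1-e)V_l)]_{j,l=0}^d$ has trace
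\[
\tau\bigl((1-e)\,r(V)^2\bigr)\le48\beta/\sqrt n\le1/4 .
\]
Hence $[\tau(V_jeV_l)]\ge3/4$. For a unit vector $v\in\bC^k$, this and (\ref{eqn:3.1}) give
\[
\Bigl(\frac34\sum_j\|D_jv\|^2\Bigr)^{1/2}\le\|eD(V)v\|_2
=\|e\Theta v-eD(V)\Theta v\|_2\le\frac{1+\sigma\sqrt n/4}{\sqrt{n-1}} .
\]
Taking the supremum over $v$ proves the claim. By (\ref{eqn:7.1}) and (\ref{eqn:7.2}), it follows that
\begin{equation}\label{eqn:7.3}
\|D(X)\|_3^3+\|D(S)\|_3^3\le120\,\beta\,n^{-3/2}.
\end{equation}

Now (\ref{eqn:6.2}) and (\ref{eqn:6.3}) give
\[
\frac{d}{ds}\,\ell_{\mu_s^{\boxplus n}}(b)
=n\Bigl(\tau_k\log(1-D(S))-\tau_k\log(1-D(X))\Bigr).
\]
The tuples $X$ and $S$ have the same moments of orders one and two. So we may replace $\log(1-\zeta)$ in this formula by $f(\zeta)=\log(1-\zeta)+\zeta+\zeta^2/2$. On $\bC\setminus[1,\infty)$ we have $|\Im f(\zeta)|\le31|\zeta|^3$. Indeed, one uses the Taylor series for $|\zeta|\le1/2$, and the bound $|\arg(1-\zeta)|\le\pi$ otherwise. Integrating against the Brown measures and using (\ref{eqn:7.3}), we get
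\[
\Bigl|\frac d{ds}\,\Im\ell_{\mu_s^{\boxplus n}}(b)\Bigr|\le\frac{3720\,\beta}{\sqrt n}.
\]
Integration over $s\in(0,1)$ shows that, for every Hermitian pencil $L$ and every $y>0$,
\begin{equation}\label{eqn:7.4}
\bigl|\tau_k\arg(L(Y_n)+iy)-\tau_k\arg(L(\sqrt n\,S)+iy)\bigr|\le\frac{3720\,\beta}{\sqrt n}.
\end{equation}

A general $X$ is an $L^3$-limit of bounded tuples that are centered with identity covariance: truncate each $X_i$, then correct by an affine map which tends to the identity. Both sides of (\ref{eqn:7.4}) are continuous under this limit, so (\ref{eqn:7.4}) holds for $X$. The theorem follows from Lemma \ref{lemma:2.3}.
\end{proof}

\section{Examples}

The first example shows that the order $1/t$ is optimal in Theorems \ref{thm:5.1} and \ref{thm:6.2} and in their corollaries. It is enough to see this for $d=1$, since one can add variables equal to $0$.

\begin{example}\label{ex:8.1}
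Let $\mu=\frac12(\delta_{-1}+\delta_1)$, and let $\mu^{(t)}$ be the dilation of $\mu^{\boxplus t}$ by $t^{-1/2}$. We claim that there is $c_0>0$ such that, for all large $t$,
\[
d_K(\mu^{(t)},\nu)\ge c_0/t\quad\text{for every $\boxplus$-infinitely divisible $\nu$ on $\bR$.}
\]

Use the scalar transforms $G_\nu$ and $F_\nu$, and put
\[
\Psi(\nu)=\Bigl|\frac1{F_\nu'(i)}-1\Bigr|-\Bigl(1-\frac1{\Im F_\nu(i)}\Bigr).
\]
If $\nu$ is infinitely divisible, then $F_\nu(z)+\phi(F_\nu(z))=z$, where $-\phi$ is analytic on the upper half-plane and has nonnegative imaginary part \cite{BV1993}. The Schwarz--Pick inequality $|\phi'(w)|\le-\Im\phi(w)/\Im w$, at $w=F_\nu(i)$, says that $\Psi(\nu)\le0$.

For $\mu^{(t)}$ the same equation holds along the imaginary axis above $i$, with $\phi(w)=\frac t2\bigl(\sqrt{w^2+4/t}-w\bigr)$, provided that $t\ge5$. We have $F_{\mu^{(t)}}(i)=iy$ with $1\le y\le2$. Putting $r=\sqrt{1-4/(ty^2)}$, we find
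\[
\Psi(\mu^{(t)})=\frac t2\Bigl(\frac1r-1\Bigr)-\frac t2(1-r)=\frac{t(1-r)^2}{2r}\ge\frac1{8t}.
\]

Finally, $G_\nu(i)$ and $G_\nu'(i)$ are Lipschitz functions of $\nu$ for $d_K$, by integration by parts. Hence $\Psi$ is Lipschitz in a $d_K$-neighborhood of the semicircle law, and $\mu^{(t)}$ converges to that law. The claim follows.
\end{example}

The second example shows that the factor $d$ in Theorem \ref{thm:6.2} and Corollary \ref{cor:6.3} cannot be replaced by $o(d)$. We do not know whether the factor $\sqrt d$ in Theorem \ref{thm:5.1} is optimal.

\begin{example}\label{ex:8.2}
Let $X_1,\dots,X_d$ be mutually orthogonal projections of trace $1/d$, with joint distribution $\mu$. Let $1<t\le d/2$. We claim that
\[
\varrho(\mu^{\boxplus t},\nu)\ge1/4\quad\text{for every tracial infinitely divisible }\nu\in\cD(d).
\]

We use the description of atoms in \cite{BB2004}. For a probability measure $\theta$ on $\bR$, $s>1$ and $a\in\bR$,
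\[
\theta^{\boxplus s}(\{a\})=\max\bigl\{0,\ s\,\theta(\{a/s\})-(s-1)\bigr\}.
\]
So under $\mu^{\boxplus t}$ each $x_i$ has an atom at $0$ of mass at least $1/2$, while $\sum_ix_i$ is equal to $t$.

Suppose that $\varrho(\mu^{\boxplus t},\nu)<1/4$. The trace of the kernel of $T$ is $1-\ind T-\ind(-T)$. Hence under $\nu$ each $x_i$ still has an atom at $0$, and $\sum_ix_i$ has an atom at $t$. Let $Z$ be a tuple in a tracial von Neumann algebra with distribution $\nu^{\boxplus1/n}$, where $n=d+1$. Each $Z_i$ has a kernel of trace greater than $1-1/n$, so $\sum_iZ_i$ has a kernel of trace greater than $1-d/n=1/n$. But $\sum_iZ_i$ also has the eigenvalue $t/n\neq0$, with an eigenprojection of trace greater than $1-1/n$. This is a contradiction.
\end{example}

\end{document}
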